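\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Saturation of Scar Intensities on Weakly Unstable Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the position-space intensity statistics at an unstable periodic orbit when the Ehrenfest time is comparable to the Heisenberg time or longer. They hold for individual kicked maps, with no random matrix assumption. For system size $N$, instability exponent $\lambda$ with $\lambda N$ bounded, and orientation parameter $|ab|$, the inverse participation ratio lies asymptotically between $(\ln\ln N)/(2|ab|)$ and $(\ln\ln N)/|ab|$. Reflection-symmetric maps attain the upper value. This rules out the scaling in $\lambda N$ alone proposed by Damborsky and Kaplan. The intensity distribution has a power-law tail with a logarithmic factor and a ceiling of order $\sqrt N/\ln N$, and the standard scar distribution fails below $\lambda N=2\ln N$. Under an additional random matrix hypothesis, we obtain the crossover between the two regimes in closed form.
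\end{abstract}

\maketitle

\section{Introduction}

Short unstable periodic orbits leave a mark on the eigenstates of a chaotic system. Heller traced these scars to the recurrences of a wave packet launched on the orbit~\cite{heller}, and Bogomolny computed their energy-averaged profile in position space~\cite{bogo}. The statistics of individual states were later modeled by multiplying a smooth spectral envelope by Gaussian fluctuations~\cite{antonsen,kh}. Related statistical models have been developed for probe states adapted to the stable and unstable manifolds~\cite{lee,vergini}.

Damborsky and Kaplan applied the envelope method in the position representation~\cite{dk}. For a fixed point with exponent $\lambda\ll1$ and orientation parameter $B=|ab|$, in a Hilbert space of dimension $N$, they predicted an exponential intensity tail and the inverse participation ratio (IPR)
\begin{equation}\label{pred}
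{\cal I}_{\rm pred}=2\left[1+\frac{\ln(2/\lambda)+\gamma_E}{B\lambda N}\right],
\end{equation}
where $\gamma_E$ is Euler's constant. Their numerical IPR falls below this value for $\lambda N\lesssim40$. They described the deficit by an empirical law ${\cal I}=f(\lambda N)\,{\cal I}_{\rm pred}$ and left its explanation open. Smith and Kaplan subsequently improved the finite-size predictions by combining short-time dynamics with exact random matrix results~\cite{smith}. Their formula is an ansatz, tested numerically. We know of no proved asymptotics for the saturated regime.

Rigorous work on hyperbolic orbits has addressed other questions. Near a saddle, the normalization of eigenfunctions and the level density are logarithmic in $\hbar$~\cite{cdvp,nv}, and concentration on a closed hyperbolic orbit is limited by the same logarithm~\cite{christianson}. Averaging up to the Ehrenfest time is used to build scarred states~\cite{measuring,fnd} and to improve pointwise bounds~\cite{cg}. We borrow this averaging for our upper bounds. Our lower bounds follow Heller's argument~\cite{heller}, with the true level density in place of a constant one.

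When $\lambda N\lesssim\ln N$, the linearized dynamics remains valid long enough to resolve individual levels near the scar energy. The two kinds of bounds then nearly meet, and they determine the statistics without any assumption of randomness. Section~\ref{model} defines the maps, and Section~\ref{indiv} bounds each eigenstate. The main results are Eqs.~(\ref{ipr}) and (\ref{iprsym}) for the IPR, in Section~\ref{secipr}, and Eqs.~(\ref{upper})--(\ref{ceiling}) for the distribution, in Section~\ref{secdist}. These are proved. Section~\ref{cross} treats the crossover and rests on a hypothesis stated there.

\section{Model and Short-Time Dynamics}
\label{model}

Let $u=q-q_0$ and $v=p-p_0$ be coordinates centered on the fixed point. The torus is the cell $\Omega=\Omega_u\times\Omega_v=[-q_0,1-q_0)\times[-p_0,1-p_0)$, and $\hbar=1/2\pi N$. Positions are $u_j=j/N\in\Omega_u$ and momenta are $v_l=(l+\eta)/N\in\Omega_v$, with $\eta$ an arbitrary boundary phase. We study the map
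\[
e^{-iK_p\hat v^2/2\hbar}\,e^{iK_q\hat u^2/2\hbar}\,e^{-im\hat v^2/2\hbar},\qquad 0<m\le1 .
\]
The data of Ref.~\cite{dk} were obtained for $m=1$. Conjugating by the last factor, we may replace the map and the position state at the fixed point by
\begin{equation}
U=e^{-i\kappa\hat v^2/2\hbar}e^{iK\hat u^2/2\hbar},\qquad
\langle v_l|\phi\rangle=N^{-1/2}e^{-imv_l^2/2\hbar},
\end{equation}
where $\kappa=m+K_p>0$ and $K=K_q>0$. These parameters are fixed by
\[
2\cosh\lambda=2+\kappa K,\qquad 2B\sinh\lambda=\kappa-m^2K+m\kappa K .
\]

Put $g=\lambda N$. For any orthonormal eigenbasis, write
\[
U\psi_\alpha=e^{-2\pi igE_\alpha}\psi_\alpha,\qquad |E_\alpha|\le\frac1{2g},\qquad
I_\alpha=N|\langle\psi_\alpha|\phi\rangle|^2 .
\]
A bar denotes the average over $\alpha$, so that $\overline I=1$ and ${\cal I}=\overline{I^2}$.

Throughout, $B>0$, $m$ and $(q_0,p_0)\in(0,1)^2$ are fixed, $N\to\infty$, and
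\begin{equation}\label{assume}
0<g\le\ln^2N,\qquad mp_0\ne q_0,\qquad m(1-p_0)\ne1-q_0 .
\end{equation}
The last two conditions say that the line $u=mv$, which carries $\phi$, does not end at a corner of $\Omega$. For $m=1$ they reduce to $q_0\neq p_0$, the generic case used in Ref.~\cite{dk}. By the \emph{symmetric case} we mean $q_0=p_0=1/2$, $m<1$ and $\eta\in\{0,1/2\}$, with eigenstates of definite parity under $u\to-u$. All estimates are uniform in $g$, $\eta$ and the eigenbasis. The letters $c,C$ denote positive constants, and \emph{negligible} means $O(N^{-k})$ for every $k$.

On the real line, the same product of exponentials equals $e^{-i\lambda\hat H/\hbar}$, where $\hat H$ is the Weyl quantization of
\begin{equation}
H=\frac{\kappa v^2+\kappa Kuv-Ku^2}{2\sinh\lambda}=H_0+O(\lambda),\qquad
H_0=\frac{\sigma v^2-u^2/\sigma}{2},
\end{equation}
and $\sigma>0$ solves $\sigma-m^2/\sigma=2B$. On the line $u=mv$ we have $H=Bv^2$. There are therefore linear canonical coordinates $(X,Y)$ in which $H=XY$, the flow is $(X,Y)\to(e^tX,e^{-t}Y)$, and this line is $X=Y=\sqrt B\,v$.

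To compare the torus with the line, let $\tilde f(v)$ be the momentum wave function of $f(u)$, and define
\[
\langle u_j|\Pi f\rangle=N^{-1/2}\sum_ke^{-2\pi ik\eta}f(u_j+k).
\]
Poisson summation gives $\langle v_l|\Pi f\rangle=N^{-1/2}\sum_k\tilde f(v_l+k)$. Call a state of bounded norm \emph{confined} if $(1+|u|)^4f(u)$ is uniformly negligible outside $\Omega_u$, and $(1+|v|)^4\tilde f(v)$ is uniformly negligible outside $\Omega_v$.

On confined states, $\Pi$ preserves inner products up to negligible errors. Indeed, to this accuracy,
\[
\langle\Pi f|\Pi f'\rangle=\frac1N\sum_{j\in\mathbb Z}f(j/N)^*f'(j/N)=\sum_k\int\tilde f(v)^*\tilde f'(v+k)\,dv .
\]
For $k\ne0$, the points $v$ and $v+k$ cannot both lie in $\Omega_v$, so only $k=0$ survives.

The operator $\Pi$ also transfers the dynamics. Applying the kick before or after $\Pi$ changes the $j$th component by at most $C(\lambda/\hbar)N^{-1/2}\sum_{k\ne0}k^2|f(u_j+k)|$. The drift obeys the same estimate in $v$. Suppose that $f_n=e^{-i\lambda n\hat H/\hbar}f$ is confined for $M$ consecutive integers $n$ that include $0$, with $\lambda M\le C\ln N$. Each step then costs $\lambda$ times a negligible error, and $U^n\Pi f-\Pi f_n$ is negligible for these $n$.

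Define the return amplitude and spectral density on the line by
\[
G_f(t)=\langle f|e^{-it\hat H/\hbar}f\rangle=\int\rho_f(E)e^{-iEt/\hbar}dE,
\]
and let $P_\alpha=|\langle\psi_\alpha|\Pi f\rangle|^2$. Take weights $w_n\ge0$ on the $M$ integers, with $\sum w_n=1$. Replacing $\Pi f$ by $\sum_nw_ne^{2\pi ignE_\alpha}U^n\Pi f$ does not change its overlap with $\psi_\alpha$. Hence, up to negligible terms,
\begin{equation}\label{average}
P_\alpha\le\sum_{n,n'}w_nw_{n'}e^{2\pi ig(n-n')E_\alpha}G_f\big(\lambda(n-n')\big)
=\int|\hat w(E-E_\alpha)|^2\rho_f(E)\,dE,
\end{equation}
where $\hat w(E)=\sum_nw_ne^{-2\pi ignE}$. For equal weights, $|\hat w|^2$ has integral $1/gM$ over its period $1/g$. With $\rho_f^{\rm per}(E)=\sum_k\rho_f(E+k/g)$, we obtain to the same accuracy
\begin{equation}\label{fejer}
NP_\alpha\le\frac{\sup\rho_f^{\rm per}}{\lambda M},\qquad
N\sum_\alpha P_\alpha^2\le\frac1{\lambda M}\int_0^{1/g}(\rho_f^{\rm per})^2dE .
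\end{equation}
The second inequality follows from Parseval's identity and
\[
\sum_\alpha P_\alpha^2\le\sum_{\alpha,\beta}P_\alpha P_\beta|\hat w(E_\alpha-E_\beta)|^2\le \frac1M\sum_n|G_f(\lambda n)|^2 .
\]

Confinement will be checked with the Wigner function $W$. It is transported exactly by the linear flow, and its marginals are $|f|^2$ and $|\tilde f|^2$. Suppose that, in some representation $\zeta$, the state is a quadratic phase times an amplitude $a(\zeta)$. Let $a$ be supported in an interval of length $\ell$, with $|a^{(k)}|\le C_k\ell_0^{-k}$. Then $W$ vanishes for $\zeta$ outside the interval, and integration by parts gives
\begin{equation}\label{wigner}
|W|\le C_k\,\frac{\ell}{\hbar}\left(1+\frac{\ell_0|d|}{\hbar}\right)^{-k}.
\end{equation}
Here $d$ is the displacement, in the conjugate variable, from the line defined by the phase.

\section{Bounds on Individual Intensities}
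\label{indiv}

We first treat the part of $\phi$ near the orbit. Choose $c_0$ so that the square $|X|,|Y|\le2c_0$ lies inside $\Omega$, and fix a small $\nu>0$. For an even amplitude $a$, put
\[
f_a(X)=B^{-1/4}a(X)e^{iX^2/2\hbar}.
\]
Up to a constant phase, $a\equiv1$ gives the state with $\tilde f=e^{-imv^2/2\hbar}$. Call $a$ \emph{admissible of radius} $r$, where $N^{-1/2+\nu}\le r\le c_0/e$, if it vanishes for $|X|>r$, is constant for $|X|\le N^{-1/2+\nu}$, and obeys $|(X\partial_X)^ka|\le C_k$.

By Eq.~(\ref{wigner}) with $\ell_0=N^{-1/2+\nu}$, the Wigner function of $f_a$ is negligible and rapidly decreasing outside $|X|\le r$, $|Y|\le2r$. The state therefore stays confined for $|t|\le\ln(c_0/r)$, and Eq.~(\ref{fejer}) applies with
\begin{equation}\label{time}
\lambda M\ge2\ln(c_0/r)-\lambda .
\end{equation}

The eigenfunctions of $\hat H$ are $(2\pi\hbar)^{-1/2}|X|^{-1/2+iE/\hbar}$ on each half-line, so
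\begin{equation}\label{mellin}
\rho_a(E)=\frac{2N}{\sqrt B}\left|\int_0^\infty a(X)X^{-1/2-iE/\hbar}e^{iX^2/2\hbar}dX\right|^2 .
\end{equation}
Split the integral smoothly into dyadic ranges of $X$. In the variable $\ln X$, the phase has first derivative $(X^2-E)/\hbar$ and second derivative $2X^2/\hbar$. A range on which $|X^2-E|\ge c(X^2+|E|)$ contributes $O\big(X^{1/2}[\hbar/(X^2+|E|)]^k\big)$ for every $k\ge0$. The finitely many other ranges have $X^2\asymp E$, and are handled by van der Corput's lemma and stationary phase~\cite{stein}. This gives
\begin{equation}\label{rho}
\rho_a(E)\le\frac{C}{\sqrt{|E|+\hbar}},\qquad
\rho_a(E)=\frac{|a(\sqrt E)|^2+O(\hbar/E)}{\sqrt{BE}}\quad(E\ge\hbar).
\end{equation}
Say that $a$ is \emph{off shell} at $E$ if $|X^2-E|\ge c(X^2+|E|+N^{-1+\nu})$ on its support. In that case $\rho_a(E)$ is negligible and rapidly decreasing in $E$.

Fix $c_1\le\min(1/4,c_0/e)$, small enough that the part of the line with $|X|\le 2c_1$ lies inside $\Omega$, and put $r_0=c_1(1+g)^{-1/2}$. For radius at most $r_0$, the density $\rho_a$ is negligible at $|E|\ge2r_0^2$. Since $2r_0^2<1/8g$, folding modulo $1/g$ has no effect on it.

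If such an amplitude is off shell at $E_\alpha$, then $\langle\psi_\alpha|\Pi f_a\rangle$ is negligible. To see this, use Eq.~(\ref{average}) with $w_n$ proportional to a smooth bump function of $\lambda n\in(-1,1)$. The filter $\hat w(E-E_\alpha)$ is negligible unless $E$ is within $c'N^{-1+\nu}$ of some $E_\alpha+k/g$. For small $c'$, the amplitude is off shell at all these energies.

Now let $\chi$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Set $a_0=\chi(X/r_0)$ and
\[
J_\alpha=N|\langle\psi_\alpha|\Pi f_{a_0}\rangle|^2,\qquad
I'_\alpha=N|\langle\psi_\alpha|\phi-\Pi f_{a_0}\rangle|^2 .
\]
The remainder $I'$ involves the discontinuities of the map, so it needs separate treatment. We cut $\phi-\Pi f_{a_0}$ into pieces $h$ and bound $\overline{I_h^3}\le\|h\|^2\max I_h^2$, where $I_h=N|\langle\psi_\alpha|h\rangle|^2$.

The first piece has amplitude $\chi(X/c_1)-a_0$. Its spectral density is at most $C/r_0$ and is negligible for $|E|\ge2$. By Eq.~(\ref{fejer}), $I_h\le C(1+g)^{3/2}$.

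We cut the rest of the line by a fixed smooth partition in $v$. Changing representation acts on a fixed smooth amplitude by a rescaling and by $e^{ic\hbar\partial^2}$. Taylor expansion of this operator shows that bounds on derivatives, supports, and intervals of constancy are preserved up to negligible errors. If the line crosses an edge of $\Omega_u$, we write the piece containing the crossing in the $u$ representation. By Eq.~(\ref{assume}), we can keep it away from the edges of $\Omega_v$.

Near the two ends of the line we subdivide dyadically in $v$, and near the crossing we subdivide in $u$. Each piece then has $\ell\asymp\ell_0\asymp\delta$ and does not touch an edge. We stop at $\delta\asymp N^{-2/3}$. The leftover has $\|h\|^2\le CN^{-2/3}$, so $\overline{I_h^3}\le N^2\|h\|^6\le C$. Pieces beyond the crossing are translated back into $\Omega$, which changes $\Pi f$ only by a phase.

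Consider one of these pieces, of size $\delta$. By Eq.~(\ref{wigner}), its Wigner function is negligible outside a strip $|d|\le N^{-1/4}$ contained in $\Omega$. On this strip $|u|,|v|\ge c$, and
\[
\dot u=\sigma v+O(\lambda),\qquad \dot v=u/\sigma+O(\lambda).
\]
In the time direction $-\,{\rm sign}(uv)$, both $|u|$ and $|v|$ decrease for a fixed time $t_0$. The piece stays confined during that time.

The flow is also transverse to the line. The rate of change of $u-mv$ is $2Bv+O(\lambda)$ on the untranslated line. On a translated part it is $\sigma v-mu/\sigma+O(\lambda)$, with $u$ and $v$ of opposite signs. Thus, for small $t_0$ and $|t|\le t_0$, a point of the support of $W$ and its image cannot both have $|d|<c|t|$. Using $|G_f(t)|^2=2\pi\hbar\int WW_t$, $\int|W|\le C\delta$ and Eq.~(\ref{wigner}), we find
\[
|G_f(t)|\le C\delta\,(1+\delta|t|/\hbar)^{-2}.
\]
Equation~(\ref{average}) with equal weights and $M\simeq t_0/\lambda$ now gives $I_h\le CN\lambda(\delta+\hbar/\lambda)\le C(1+g)$. Hence $\overline{I_h^3}\le C(1+g)^2\delta$.

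The quantity $(\overline{I_h^3})^{1/6}$ is a norm in $h$, and $\sum\delta^{1/6}$ is bounded. Therefore
\begin{equation}\label{rem}
\overline{I'^{\,3}}\le C(1+g)^3,\qquad |\sqrt{I_\alpha}-\sqrt{J_\alpha}|\le\sqrt{I'_\alpha}.
\end{equation}

It remains to study $J_\alpha$. Fix a small $\varepsilon>0$ and put $s_*=2N^{-1/2+\nu}$. Form the energy bins
\[
\Delta=\big(s^2,(1+\varepsilon)^2s^2\big],\qquad s=s_*(1+\varepsilon)^j\le r_0/8,\quad j\ge0 .
\]
Constants hidden in $O(\varepsilon)$ will be independent of $\varepsilon$, with $N$ large depending on $\varepsilon$. Choose $0\le a_\Delta\le1$ equal to $1$ within distance $\varepsilon^2s$ of the set $s\le|X|\le(1+\varepsilon)s$, and zero beyond distance $2\varepsilon^2s$. For $E_\alpha\in\Delta$, the amplitude $a_0-a_\Delta$ is off shell, so we may replace $a_0$ by $a_\Delta$, which has radius $2s$. Equations~(\ref{fejer}), (\ref{time}) and (\ref{rho}) give
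\begin{equation}\label{point}
J_\alpha\le Q(s)\equiv\frac{1+O(\varepsilon)}{2\sqrt B\,s\ln(c_0/2s)}\qquad(E_\alpha\in\Delta).
\end{equation}

The total weight in a bin is also determined:
\begin{equation}\label{weight}
\mu_\Delta\equiv\frac1N\sum_{E_\alpha\in\Delta}J_\alpha=\big(1+O(\varepsilon)\big)\frac{2\varepsilon s}{\sqrt B}.
\end{equation}
The upper estimate is $\mu_\Delta\le\|f_{a_\Delta}\|^2$. For the lower one, take $a^-$ supported in $s\le|X|\le(1+\varepsilon)s$, vanishing within $\varepsilon^2s$ of the endpoints and equal to $1$ beyond $2\varepsilon^2s$ from them. It is off shell at every level outside $\Delta$. The Cauchy--Schwarz inequality then gives $|\langle f_{a^-}|f_{a_0}\rangle|^2\le\|f_{a^-}\|^2\mu_\Delta$, up to a negligible term.

Three groups of levels lie outside the bins. For $E_\alpha<-s_*^2$, the amplitude $a_0$ is off shell and $J_\alpha$ is negligible. Above the last bin, we may discard $\chi(16X/r_0)$ from $a_0$, and Eq.~(\ref{fejer}) gives $J_\alpha\le C/r_0$. For the \emph{core} levels $|E_\alpha|\le s_*^2$, we may replace $a_0$ by $a_*=\chi(X/4s_*)$. Then $\lambda M\ge(1-2\nu)\ln N-C$, and $\int\rho_{a_*}^2dE\le C\ln N$ by Eq.~(\ref{rho}). Hence
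\begin{equation}\label{core}
\frac1N\sum_{\rm core}J_\alpha\le Cs_*,\qquad
\frac1N\sum_{\rm core}J_\alpha^2\le C,\qquad
\max_{\rm core}J_\alpha\le\frac{\sup\rho_{a_*}+o(1)}{(1-2\nu)\ln N-C}.
\end{equation}

\section{Inverse Participation Ratio}
\label{secipr}

A lower bound requires knowing how many levels share the weight $\mu_\Delta$. We count them by comparing $U$ with a diagonal matrix.

Group the position sites into consecutive blocks of length $L=\lfloor\sqrt N\rfloor$, leaving $O(L)$ sites over. In the block centered at $u_b$, take the $L$ orthonormal plane waves $z$ with momenta $v_k=-p_0+(k+\frac12)/L$. In such a state, the probability that $v$ lies at circular distance more than $d$ from $v_k$ is at most $C/Ld$. Let $d_k$ be the distance of $v_k$ from the edges of $\Omega_v$, and put $E_z=(\kappa v_k^2-Ku_b^2)/2\lambda$. Estimating the two factors of $U$ separately gives
\[
\|(U-e^{-2\pi igE_z})z\|^2\le Cg^2\left(\frac1L+\frac1{Ld_k}\right).
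\]
Let $U_0$ be diagonal in this basis, with eigenvalues $e^{-2\pi igE_z}$, and equal to $1$ on the leftover sites. Summing over the basis, $\|U-U_0\|_{\rm HS}^2\le Cg^2\sqrt N\ln N$.

The Hoffman--Wielandt theorem~\cite{hw} states that the eigenvalues of two normal matrices can be paired so that the sum of squared differences is at most the squared Hilbert--Schmidt distance. So for any $\xi>0$, all but $C\xi^{-2}\sqrt N\ln N$ of the $E_\alpha$ lie within $\xi$ of their partners, modulo $1/g$.

Each $z$ represents a cell of area $1/N$, on which $H_0=E_z+O(N^{-1/2})$. Let $A(E)\,dE$ be the area of $\{E<H_0<E+dE\}$ in $\Omega$, so that $\int A=1$. For $E>0$, the contribution to $A$ from a quadrant with sides $u_1,v_1$ is the transit time
\[
\min\left\{{\rm arccosh}\big(v_1\sqrt{\sigma/2E}\big),\ {\rm arcsinh}\big(u_1/\sqrt{2\sigma E}\big)\right\},
\]
or zero if the level curve misses the quadrant. The case $E<0$ is analogous. Thus $A$ decreases with $|E|$ on each side of zero, and $A(E)\le2\ln(1/|E|)+C$ for $|E|\le1$. For $0<E<r_0^2$, we compare the terms $k\ge1$ and $k\le-2$ with integrals and obtain
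\[
\sum_kA(E+k/g)\le g+2\ln(1/E)+C\ln(2+g).
\]

Take $\xi=|\Delta|/\ln N$. If $|\Delta|\ge N^{-0.16}$, the number of exceptional levels is $o(N|\Delta|)$, and so is the number of leftover sites and boundary cells. The fraction of all levels that lie in $\Delta$ therefore satisfies
\begin{equation}\label{count}
n_\Delta\le\big(1+O(\varepsilon)\big)\,2\varepsilon s^2\,\big[g+4\ln(1/s)+C\ln(2+g)\big].
\end{equation}

In the symmetric case, $U$ commutes with parity and $\Pi f_{a_0}$ is even, so odd states have $J_\alpha=0$. We choose the blocks in mirror pairs and apply the same argument in the even subspace. Only half of $\Omega$ is counted, so the fraction of levels in $\Delta$ with $J_\alpha\neq0$ obeys Eq.~(\ref{count}) with an extra factor $1/2$.

Now let $g$ be bounded. By Eqs.~(\ref{point})--(\ref{core}),
\[
\overline{J^2}\le\sum_\Delta\mu_\Delta Q(s)+C\le\frac{1+O(\varepsilon)}{B}\int_{s_*}^{r_0/4}\frac{ds}{s\ln(c_0/2s)}+C .
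\]
The Cauchy--Schwarz inequality in each bin with $s\ge N^{-1/13}$ gives
\[
\overline{J^2}\ge\sum_\Delta\frac{\mu_\Delta^2}{n_\Delta}\ge\frac{1-O(\varepsilon)}{2B}\int_{N^{-1/13}}^{r_0/8}\frac{ds}{s\,[\ln(1/s)+C]} .
\]
Both integrals equal $\ln\ln N+O(1)$. By Eq.~(\ref{rem}) and Minkowski's inequality, $|{\cal I}^{1/4}-(\overline{J^2})^{1/4}|\le C$. Since $\varepsilon$ is arbitrary, we conclude that, uniformly for bounded $\lambda N$,
\begin{equation}\label{ipr}
\frac{1-o(1)}{2|ab|}\,\ln\ln N\ \le\ {\cal I}\ \le\ \frac{1+o(1)}{|ab|}\,\ln\ln N .
\end{equation}
In the symmetric case the lower bound doubles, and
\begin{equation}\label{iprsym}
{\cal I}=\frac{1+o(1)}{|ab|}\,\ln\ln N .
\end{equation}

The bounds do not depend on $\lambda$, and they persist as $\lambda N\to0$. The saturated IPR thus grows with $N$, whereas Ref.~\cite{dk} estimated it as a constant times $|ab|^{-1}$. At fixed $\lambda N$, Eqs.~(\ref{pred}) and (\ref{ipr}) give
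\begin{equation}
\frac14-o(1)\le\frac{{\cal I}}{{\cal I}_{\rm pred}}\cdot\frac{\ln N}{\lambda N\,\ln\ln N}\le\frac12+o(1).
\end{equation}
The ratio ${\cal I}/{\cal I}_{\rm pred}$ is of order $\lambda N$, in agreement with the reported linear behavior. Its slope, however, tends to zero, so no nonzero scaling function $f(\lambda N)$ exists. The drift of the slope is slow enough to be easily missed over a modest range of $N$.

\section{Scar Intensity Distribution}
\label{secdist}

We describe the tail through the mean excess intensity
\[
\Phi(x)=\overline{(I-x)_+}=\int_x^\infty{\rm Prob}(I>x')\,dx',
\]
where probability means the fraction of eigenstates. We allow the whole range of $g$ in Eq.~(\ref{assume}), and take $x$ large in the sense that
\begin{equation}\label{large}
\ln x/\ln(2+g)\to\infty .
\end{equation}
For bounded $g$, this only requires $x\to\infty$.

Let $\Phi_J$ be the same quantity for $J$. We have $I\le(1+\varepsilon)J+(1+\varepsilon^{-1})I'$, and $(t-x)_+\le t^3/x^2$ for $t\ge0$. Equation~(\ref{rem}) therefore gives
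\[
\Phi(x)\le(1+\varepsilon)\,\Phi_J\!\left(\frac{1-\varepsilon}{1+\varepsilon}\,x\right)+\frac{C_\varepsilon(1+g)^3}{x^2},
\]
and the same inequality with $\Phi$ and $\Phi_J$ exchanged. By Eq.~(\ref{large}), the last term is $o(1/[x(g+\ln x)])$. It is enough to estimate $\Phi_J$.

Levels above the last bin have $J_\alpha<x$. A bin can contain a level with $J_\alpha>x$ only if $s\le C/x$, and then $\ln(c_0/2s)\ge(1-o(1))\ln x$. The bin contributes at most $\mu_\Delta(1-x/Q(s))_+$. Hence
\[
\Phi_J(x)\le\big(1+O(\varepsilon)\big)\frac2{\sqrt B}\int_0^\infty\big(1-2\sqrt B\,s\,x\ln x\big)_+ds+Cs_* .
\]
Since $\varepsilon$ and $\nu$ are arbitrary, for any fixed $\beta<1/2$ we obtain
\begin{equation}\label{upper}
\Phi(x)\le\frac{1+o(1)}{2|ab|\,x\ln x},\qquad x\le N^{\beta}.
\end{equation}

Conversely, a bin contributes at least $\mu_\Delta-xn_\Delta$. Put $\Lambda=g+4\ln x$ and $s'=1/(\sqrt B\,x\Lambda)$, and keep only the bins with $\varepsilon s'\le s\le s'$. For these bins, the bracket in Eq.~(\ref{count}) is $(1+o(1))\Lambda$. They also satisfy $|\Delta|\ge N^{-0.16}$ if $x=O(N^{1/13})$. Thus
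\[
\Phi_J(x)\ge\big(1-O(\varepsilon)\big)\int_0^{s'}2\big(B^{-1/2}-x\Lambda s\big)\,ds,
\]
and we obtain
\begin{equation}\label{lower}
\Phi(x)\ge\frac{1-o(1)}{|ab|\,x\,(\lambda N+4\ln x)},\qquad x=O(N^{1/13}).
\end{equation}
In the symmetric case, $\Lambda$ is replaced by $\Lambda/2$ and the lower bound doubles.

Suppose now that $\lambda N=o(\ln x)$ and $x\le N^{1/13}$. The two bounds then differ by a factor of two, and in the symmetric case they coincide. Monotonicity gives, for $b>1$,
\[
\frac{\Phi(x)-\Phi(bx)}{(b-1)x}\le{\rm Prob}(I>x)\le\frac{\Phi(x/b)-\Phi(x)}{(1-1/b)x}.
\]
Taking $b=4$ in general, and $b\to1$ in the symmetric case, we find
\begin{equation}\label{tail}
{\rm Prob}(I>x)\asymp\frac1{|ab|\,x^2\ln x},\qquad
{\rm Prob}_{\rm sym}(I>x)=\frac{1+o(1)}{2|ab|\,x^2\ln x}.
\end{equation}

The largest intensities are controlled by the core. For $|E|\le N^{-1+\nu}$, the amplitude $1-a_*$ is off shell, so we may put $a\equiv1$ in Eq.~(\ref{mellin}). The integral is then a Gamma function (compare Ref.~\cite{nv}), and
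\begin{equation}\label{gamma}
\rho_1(E)=\sqrt{\frac{N}{4\pi B}}\;\left|\Gamma\!\left(\frac14+\frac{iE}{2\hbar}\right)\right|^2e^{\pi E/2\hbar}.
\end{equation}
At larger $|E|$, Eq.~(\ref{rho}) gives $\rho_{a_*}=o(\sqrt N)$. Levels outside the core have $J_\alpha\le CN^{1/2-\nu}$, and Eq.~(\ref{rem}) implies $I'_\alpha\le C(1+g)N^{1/3}$. Letting $\nu\to0$ in Eq.~(\ref{core}), we obtain the ceiling
\begin{equation}\label{ceiling}
\max_\alpha I_\alpha\le\frac{c_*+o(1)}{\ln N}\sqrt{\frac N{|ab|}},\qquad
c_*=\max_\omega\frac{|\Gamma(\frac14+\frac{i\omega}2)|^2e^{\pi\omega/2}}{\sqrt{4\pi}} .
\end{equation}
The function being maximized equals $\sqrt2\int_0^\infty\cos(\omega t-\pi/4)(\sinh t)^{-1/2}dt$, by the Beta integral. The maximum of this integral is given in Ref.~\cite{dk} as $3.059$, so $c_*\approx4.33$.

We can now test the standard distribution. Near its peak, the envelope of Ref.~\cite{dk} is $S=\rho_1/g$, which is $1/(g\sqrt{BE})$ for $E\gg\hbar$. That theory assigns a fraction $g\,dE$ of the levels to an interval $dE$, and takes $I$ to be exponential with mean $S$. For $g$ bounded below and $x$ in the range of Eq.~(\ref{upper}), it predicts
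\[
\Phi_{\rm pred}(x)\simeq\int g\,dE\;Se^{-x/S}\simeq\frac2{|ab|\,\lambda N\,x}.
\]
This exceeds the bound (\ref{upper}) once $\lambda N<4\ln x$. Since $x$ may be as large as $N^\beta$, the standard distribution is false whenever $\lambda N/\ln N$ stays below a constant smaller than $2$. Its exponential tail has the scale $c_*\sqrt{N/|ab|}/\lambda N$. For $\lambda N\ll\ln N$, this scale lies far above the ceiling (\ref{ceiling}), and the exponential tail is absent altogether.

\section{Crossover to the Semiclassical Regime}
\label{cross}

Equations~(\ref{upper}) and (\ref{lower}) can be written as
\begin{equation}\label{bracket}
\frac{1-o(1)}{1+2y}\le Bg\,x\,\Phi(x)\le\frac{1+o(1)}y,\qquad y=\frac{2\ln x}{g}.
\end{equation}
To go further when $g\sim\ln N$, we need a statistical hypothesis. The formulas of this section follow from it at the usual level of random matrix modeling. They are not proved for the kicked maps, and nothing above depends on them.

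At a given quasi-energy, the local solutions at the energies $E+k/g$ form $n\sim g\gg1$ channels, as in Ref.~\cite{lee}. Two of them follow the separatrix. Each of these has dwell time $Ny$, where now $y=g^{-1}\ln[1/(|E|+\hbar)]$. The other dwell times $\tau_i$ are individually small compared with $N$, and they sum to approximately $N$. Following the transfer operator approach~\cite{transfer}, we assume that a Haar-random unitary matrix, with negligible energy dependence, returns the outgoing channel amplitudes to the incoming ones.

An eigenstate occurs when an eigenphase of the round-trip matrix passes through zero. By Haar invariance, the corresponding eigenvector $z/\sqrt n$ is uniform on the unit sphere. Its eigenphase moves at a rate proportional to $\sum\tau_i|z_i|^2$, which is also the squared norm of the wave function. Eigenstates are therefore sampled with this weight, as on quantum graphs~\cite{barra}. The same norm-weighted Gaussian measure is known in statistical mechanics~\cite{gap}.

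For large $n$, the $z_i$ are independent complex Gaussians. Let $t_1$ and $t_2$ be the values of $|z_i|^2$ in the even and odd separatrix channels. The weight and the intensity near the peak are
\[
D=1+y(t_1+t_2),\qquad I=St_1/D .
\]
The event $I>x$ requires $S>xy$ and $t_1>x(1+yt_2)/(S-xy)$. Integrating $De^{-t_1-t_2}$ over this region gives
\begin{equation}\label{crossdist}
{\rm Prob}(I>x)\simeq\int_{S>xy}g\,dE\,\left[1+2y\left(1-\frac{xy}S\right)\right]\exp\left(-\frac{x}{S-xy}\right).
\end{equation}
At $y=0$ this is the distribution of Ref.~\cite{dk}. For $y>0$ it ends at $I=S/y$, which reproduces Eqs.~(\ref{point}) and (\ref{ceiling}).

The same model gives $Bgx\Phi(x)\simeq\langle t_1^2/D\rangle$ at $y=2\ln x/g$. This respects Eq.~(\ref{bracket}), because $\langle D\rangle=1+2y$ and $t_1/D\le1/y$. For the IPR, write $R=t_1+t_2$ and use $\langle t_1^2\,|\,R\rangle=R^2/3$. Integrating over $E$ and adding the random-wave background, we get
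\begin{equation}\label{crossipr}
{\cal I}\simeq2+\frac1{3|ab|}\int_0^\infty R^2e^{-R}\ln(1+y_NR)\,dR,\qquad y_N=\frac{\ln N}{\lambda N}.
\end{equation}
The scaling variable $y_N$ is the ratio of the Ehrenfest time $\lambda^{-1}\ln N$ to the Heisenberg time $N$. For small $y_N$, the scar term is that of Eq.~(\ref{pred}), to logarithmic accuracy, multiplied by $1-2y_N+O(y_N^2)$. For $N=1024$ and $\lambda N=40$ we have $y_N\approx0.17$, so a sizable correction is expected where the departure was observed.

\section{Summary}

We have determined how position-space scars saturate in the kicked maps for which the effect was observed. For bounded $\lambda N$, the IPR grows as $|ab|^{-1}\ln\ln N$ and the tail probability falls as $1/(|ab|x^2\ln x)$. Both laws are proved for individual maps, with exact constants in the symmetric case. Every eigenstate obeys a ceiling of order $\sqrt{N/|ab|}/\ln N$.

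It follows that $\lambda N$ alone does not govern finite-size deviations. The bounds involve the ratio of $\lambda N$ to a logarithm of the intensity, and they show that the envelope theory fails below $\lambda N=2\ln N$.

Several questions remain. Without reflection symmetry, the constant in the IPR is fixed only within a factor of two. The lower bound on the tail is proved only up to $x\sim N^{1/13}$. The proofs keep $|ab|$ fixed, use piecewise linear maps, and do not reach the limit of fixed $\lambda$. Finally, the crossover formulas (\ref{crossdist}) and (\ref{crossipr}) remain conditional on the random matrix hypothesis.

\end{document}
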